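\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{col}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\partial}

\begin{document}
\title[Einstein--Weyl geometry and four--webs]{Einstein--Weyl geometry, four--webs and the Hirota equation with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every three--dimensional Lorentzian Einstein--Weyl structure, of hyper--CR type or not, is locally determined by a four--web of surfaces, and is given by a solution of one scalar equation of order four. The dispersionless Hirota equation is the case where a cross--ratio attached to the web is constant. Neither the number of foliations nor the order of the equation for the web can be lowered. Analytic Riemannian structures arise in the same way from real hypersurfaces in $\C^2$. We extend the correspondence to $GL(2)$ structures with a two--dimensional twistor space in every dimension $n$. For $n\geq5$ these are described by a second order system for one function, which expresses Desargues' involution theorem.
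\end{abstract}
\maketitle

\section{Introduction}
A Veronese web on a three--manifold is a one--parameter family of foliations by surfaces whose conormals trace out a conic at every point \cite{GZ}. Four of these foliations can be encoded in a function $w(x,y,z)$, which then satisfies the dispersionless Hirota equation \cite{Zah}. Dunajski and Kry\'nski \cite{DK} proved that the Veronese webs, and hence the solutions of this equation, locally give all Lorentzian Einstein--Weyl structures of hyper--CR type. Such structures depend on two functions of two variables \cite{D}, whereas a general Einstein--Weyl structure depends on four \cite{Cartan}.

Our aim is to remove the hyper--CR assumption. We shall see that every Lorentzian Einstein--Weyl structure is still determined by a four--web, and that its conformal metric is given by the same formula. The three constants in the Hirota equation become the functions
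\begin{equation}\label{ABC}
A=w_yw_{zx}-w_zw_{xy},\qquad B=w_zw_{xy}-w_xw_{yz},\qquad C=w_xw_{yz}-w_yw_{zx},
\end{equation}
and the Hirota equation, which says that $(A:B:C)$ is constant, is replaced by
\begin{equation}\label{main}
w_x\Big(\ln\frac BC\Big)_{yz}+w_y\Big(\ln\frac CA\Big)_{zx}+w_z\Big(\ln\frac AB\Big)_{xy}=0 .
\end{equation}
Logarithms of real functions are understood as logarithms of their absolute values.

Kruglikov and Panasyuk \cite{KP} allowed the Hirota coefficients to be differences of prescribed functions of one variable, and Kry\'nski \cite{K2} derived their equations from curves in the twistor space. All these equations, like those in the recent work \cite{PS}, describe Veronese webs. A normal form for general Einstein--Weyl structures is the Manakov--Santini system \cite{DFK}, which can be obtained from one null totally geodesic foliation \cite{CK}. One of its two unknowns can generically be eliminated, but the remaining unknown is not the function of a web. We take the idea of using twistor functions as coordinates from \cite{Zah,K2}, see also \cite{KSS}. The normal form (\ref{theta}) below was used by Ferapontov and Kruglikov \cite{FK2}, who described involutive $GL(2)$ structures by two functions, that is by $n+2$ foliations.

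In Section \ref{sec2} we establish the correspondence between Einstein--Weyl structures and solutions of (\ref{main}) (Theorem \ref{th3}), show that it is sharp, and treat the Riemannian signature. In Section \ref{sec3} we extend it to $(n+1)$--webs in dimension $n$ (Theorem \ref{thn}). In Section \ref{sec4} we prove that for $n\geq5$ the Hirota hierarchy with unknown coefficients generically implies all the remaining equations (Theorem \ref{th5}). We end with the example of plane conics. All considerations are local, and all objects are smooth unless stated otherwise.

\section{Einstein--Weyl structures from four--webs}\label{sec2}
Consider the equation
\begin{equation}\label{hirota}
A\,w_xw_{yz}+B\,w_yw_{zx}+C\,w_zw_{xy}=0,\qquad A+B+C=0,
\end{equation}
on an open set $M\subset\R^3$, where $w_xw_yw_z\neq0$ and, for the moment, $A,B,C$ are any nowhere vanishing functions. The level surfaces of $x,y,z,w$ form a four--web, and every four--web in general position is locally of this form. We also write $(x^1,x^2,x^3)=(x,y,z)$ and $w_i=\p w/\p x^i$.

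A Weyl structure consists of a conformal metric $[h]$ and a torsion--free connection $D$ with $Dh=\omega\otimes h$. It is Einstein--Weyl if the symmetrised Ricci tensor of $D$ is proportional to $h$. In dimension three its Laplacian is related to that of $h$ by
\[
\Delta f:=h^{ij}D_iD_jf=\Delta_hf-\tfrac12h^{-1}(\omega,df).
\]
A null foliation $f=\mathrm{const}$ is totally geodesic iff $\Delta f=0$ (compare \cite{LP}). Indeed, its tangent planes are spanned by the null gradient $k$ of $f$ and a unit vector $e$ orthogonal to $k$. Differentiating $h^{-1}(df,df)=0$ gives $Ddf(\cdot,k)=0$, and so $\Delta f=\pm Ddf(e,e)$.

The four foliations of the web are null iff
\[
h^{-1}=-(\alpha\,\p_y\p_z+\beta\,\p_z\p_x+\gamma\,\p_x\p_y),\qquad (\alpha,\beta,\gamma)=(Aw_x,Bw_y,Cw_z),
\]
for some functions with $A+B+C=0$ and $ABC\neq0$. The conditions $\Delta x=\Delta y=\Delta z=0$ then determine the one--form uniquely as
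$\omega_i=2h_{ik}\p_jh^{jk}+\p_i\ln\det h$, which is the formula of \cite{FK1}. Explicitly
\begin{equation}\label{weyl}
\begin{split}
h&=\frac{\alpha^2dx^2+\beta^2dy^2+\gamma^2dz^2-2\alpha\beta\,dxdy-2\beta\gamma\,dydz-2\gamma\alpha\,dzdx}{\alpha\beta\gamma},\\
\omega&=\Big(\frac\alpha\beta\Big(\ln\frac\alpha\gamma\Big)_y+\frac\alpha\gamma\Big(\ln\frac\alpha\beta\Big)_z-(\ln\alpha)_x\Big)dx+\mbox{cyclic},
\end{split}
\end{equation}
where $(x,y,z)$ and $(\alpha,\beta,\gamma)$ are permuted simultaneously. A common rescaling of $A,B,C$ does not change this Weyl structure. As the coordinates are harmonic, $\Delta=h^{ij}\p_i\p_j$, and the remaining condition $\Delta w=0$ is (\ref{hirota}).

Thus \emph{the Weyl structures for which the web is null and totally geodesic correspond bijectively to the solutions $(A:B:C)$ of} (\ref{hirota}). These are two linear equations. The functions (\ref{ABC}) solve them, and where these functions do not all vanish there is no other solution up to scale. Up to a common factor they are the classical relative invariants of a four--web \cite{BB}. We call the web, or $w$, \emph{non--degenerate} if none of the three functions (\ref{ABC}) vanishes.

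\subsubsection*{Lax pair}
Choose functions $a_i$ with $(A,B,C)=(a_2-a_3,\,a_3-a_1,\,a_1-a_2)$ and put
\[
E_i=\frac1{w_i}\p_i,\qquad c_{ij}=\frac{w_{ij}}{w_iw_j}\quad(i\neq j),\qquad\mbox{so that}\quad[E_i,E_j]=c_{ij}(E_i-E_j).
\]
The null covectors of $h$ are the multiples of
\begin{equation}\label{theta}
\theta(\lambda)=\sum_i\frac{w_i\,dx^i}{\lambda-a_i},\qquad\lambda\in\RP^1 ,
\end{equation}
where it is understood that the denominators are cleared when necessary. The foliations of the web correspond to the sections $\lambda=a_i$ and $\lambda=\infty$ of the bundle $F=M\times\RP^1$ of null planes.

The connection $D$ lifts the planes $\ker\theta(\lambda)$ horizontally to a rank two distribution $\DD$ on $F$. A null foliation is totally geodesic iff $\DD$ is tangent to the corresponding section. We shall use the theorem of Cartan \cite{Cartan,Hit}: a Weyl structure is Einstein--Weyl iff every null plane is tangent to a totally geodesic null surface, that is iff $\DD$ is integrable.

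Assume that (\ref{hirota}) holds. The plane $\ker\theta(\lambda)$ is spanned by the vectors
\begin{equation}\label{V}
V_{ij}=(\lambda-a_i)E_i-(\lambda-a_j)E_j .
\end{equation}
Parallel transport acts on the fibres of $F$ projectively, so the lift of $V_{ij}$ is $V_{ij}+m_{ij}\p_\lambda$ with $m_{ij}$ at most cubic in $\lambda$. Tangency to $\lambda=\infty$ means that $\deg m_{ij}\leq2$. Tangency to $\lambda=a_k$ means that $m_{ij}(a_k)=m_i(a_k)-m_j(a_k)$, where $m_i$ is the Lagrange interpolation polynomial defined by
\begin{equation}\label{m}
m_i(a_k)=(a_k-a_i)E_ia_k\qquad\mbox{for all }k.
\end{equation}
Therefore $m_{ij}=m_i-m_j$, and $\DD$ is spanned by the Lax pair
\begin{equation}\label{lax}
L_0=X_1-X_3,\quad L_1=X_2-X_3,\qquad\mbox{where}\quad X_i=(\lambda-a_i)E_i+m_i\p_\lambda .
\end{equation}

We compute the commutator without using (\ref{hirota}). Let $\{i,j,k\}=\{1,2,3\}$, and write $m_i=(\lambda-a_i)p_i$ and $Y_i=E_i+p_i\p_\lambda$. The polynomial $p_i$ is linear and takes the values $E_ia_j,E_ia_k$ at $a_j,a_k$. Its slope is $\mu_i=E_i\ln(a_j-a_k)$, and
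\begin{equation}\label{Y}
Y_i(\lambda-a_j)=\mu_i(\lambda-a_j).
\end{equation}
Set $\mu=\sum\mu_iw_idx^i=(\ln A)_xdx+(\ln B)_ydy+(\ln C)_zdz$. We have
\[
[Y_i,Y_j]=c_{ij}(Y_i-Y_j)+\rho_{ij}\p_\lambda,\qquad\rho_{ij}=Y_ip_j-Y_jp_i-c_{ij}(p_i-p_j).
\]
The polynomial $\rho_{ij}$ is linear in $\lambda$, with slope $E_i\mu_j-E_j\mu_i-c_{ij}(\mu_i-\mu_j)=d\mu(E_i,E_j)$. It vanishes at $a_k$, because by (\ref{Y}) both $Y_i$ and $Y_j$ are tangent to $\lambda=a_k$. Since $X_i=(\lambda-a_i)Y_i$, it follows that
\[
[X_i,X_j]=(\lambda-a_j)(c_{ij}-\mu_j)X_i-(\lambda-a_i)(c_{ij}-\mu_i)X_j+d\mu(E_i,E_j)\,\Pi\,\p_\lambda,
\]
where $\Pi=(\lambda-a_1)(\lambda-a_2)(\lambda-a_3)$. The coefficients of $X_i$ and $X_j$ add up to $(a_i-a_j)c_{ij}+(\lambda-a_i)\mu_i-(\lambda-a_j)\mu_j$. Now $[L_0,L_1]$ is the cyclic sum of the $[X_i,X_j]$, and $dw(E_i)=1$. Hence, modulo multiples of $L_0$ and $L_1$ with coefficients polynomial in $\lambda$,
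\begin{equation}\label{comm}
[L_0,L_1]\equiv Q\,X_3+K\,\Pi\,\p_\lambda,\qquad
Q=\sum_{\rm cyclic}(a_i-a_j)c_{ij},\quad K=(dw\wedge d\mu)(E_1,E_2,E_3).
\end{equation}
The equation $Q=0$ is (\ref{hirota}), and the equation $K=0$ is (\ref{main}). So, given (\ref{hirota}), the structure (\ref{weyl}) is Einstein--Weyl iff (\ref{main}) holds.

\subsubsection*{Choice of the web}
The equation $Q=0$ says that there are functions $b_i$, unique up to adding a common function, such that
\begin{equation}\label{slopes}
c_{ij}=\frac{b_i-b_j}{a_i-a_j}.
\end{equation}
In other words the $c_{ij}$ are the slopes of the lines joining the points $(a_i,b_i)$ of a plane. The functions (\ref{ABC}) equal $w_xw_yw_z$ times the differences of these slopes, so the web is non--degenerate iff the three points are not collinear. This can always be arranged.

\begin{lem}\label{choice}
Let $\DD$ be the distribution of a Lorentzian Einstein--Weyl structure, and let $o\in M$. Any four distinct points of the fibre $F_o$ lie on sections tangent to $\DD$, which define a web near $o$. The web can be chosen so that the $b_i(o)$ take any prescribed values.
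\end{lem}
\begin{proof}
The distribution $\DD$ is integrable, has corank two and does not contain $\p_\lambda$. So near a point of $F_o$ it has independent first integrals $\chi,\psi$ such that $\chi=\psi=\psi_\lambda=0$ and $\chi_\lambda\neq0$ at this point. Use $(p,\chi)$, $p\in M$, as coordinates on $F$ and write $\psi=\Psi(p,\chi)$. Then $d_p\Psi$ is a non--zero multiple of $\theta$.

For every constant $s$ the hypersurface $\chi=s\psi$ is a section tangent to $\DD$. The restriction $f_s$ of $\psi$ to this section is a first integral of the corresponding foliation, and $f_s(p)=\Psi(p,sf_s(p))$. The function $g=\Psi_\chi(\cdot,0)$ vanishes at $o$, so
\[
f_s=f_0+sf_0\,g+\mathrm{const}\cdot f_0^2+O(3)\qquad\mbox{at }o .
\]
Moreover $dg=\p_\chi d_p\Psi$ is at $o$ a non--zero multiple of $\p_\lambda\theta$ modulo $\theta$.

Take the functions $f_0$ belonging to the four points as $x^i$ and $w$. The derivative of $(\lambda-a_k)\theta$ at $\lambda=a_k$ is $\sum_{j\neq k}w_jdx^j/(a_k-a_j)$. Thus, after rescaling $s$, we may replace $x^k$ by
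\[
x^k+s\,x^k\sum_{j\neq k}\frac{w_j(o)\,x^j}{a_k(o)-a_j(o)}+\mathrm{const}\cdot(x^k)^2+O(3).
\]
At $o$ this preserves all $w_i$ and $a_i$, subtracts $s/(a_k-a_j)$ from $c_{kj}$, and preserves the other slopes. So it replaces $b_k(o)$ by $b_k(o)-s$. This can be done for each $k$ in turn.
\end{proof}

Putting these results together we obtain the main theorem.

\begin{theo}\label{th3}
A non--degenerate four--web is null and totally geodesic for exactly one Weyl structure, namely {\em(\ref{weyl})} with $A,B,C$ given by {\em(\ref{ABC})}. This structure is Einstein--Weyl if and only if $w$ satisfies the scalar equation {\em(\ref{main})}. Every three--dimensional Lorentzian Einstein--Weyl structure arises in this way in a neighbourhood of each of its points.

For an arbitrary four--web, the Einstein--Weyl structures for which it is null and totally geodesic correspond bijectively to the solutions $(A:B:C)$ of {\em(\ref{hirota})} and {\em(\ref{main})}.
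\end{theo}

If the $a_i$ are constant then (\ref{main}) is an identity and $m_i=0$, so the planes $\ker\theta(\lambda)$ form a Veronese web. With $(A,B,C)=(b-a,a,-b)$ the metric (\ref{weyl}) is a constant multiple of the metric in \cite{DK}, and (\ref{hirota}) reduces the one--form to $-\sum w_{ii}dx^i/w_i$. Conversely, four foliations of a Veronese web have a constant cross--ratio $-B/A$. Thus the description of hyper--CR structures in \cite{DK} is the case of constant coefficients. Equation (\ref{main}) is also an identity if $a_i=a_i(x^i)$, which is the case of \cite{KP}.

At the other extreme take $w=x+y+z$, for which the functions (\ref{ABC}) vanish. Any solution of
\[
e^{u_{yz}}-e^{u_{zx}}+e^{u_{xy}}=0,
\]
the dispersionless limit of the Hirota--Miwa equation, gives a solution $(A,B,C)=(e^{u_{yz}},-e^{u_{zx}},e^{u_{xy}})$ of (\ref{hirota}) and (\ref{main}). The Einstein--Weyl property of this limit is known \cite{FK1}. The example shows that uniqueness in Theorem \ref{th3} fails for degenerate webs.

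\subsubsection*{Sharpness}
Three foliations in general position can be straightened, so they cannot determine the structure. To see that the order cannot be lowered either, normalise $(A,B,C)=(1-q,q,-1)$ and put $P=\alpha\p_y\p_z+\beta\p_z\p_x+\gamma\p_x\p_y$. The principal part of (\ref{main}) is $Pq/(q(1-q))$. By (\ref{hirota}), the principal part of the linearisation of $q$ with respect to $w$ is $P/(w_xw_{yz}-w_yw_{zx})$. Thus (\ref{main}) is a quasi--linear equation of order four whose symbol is a non--zero multiple of $h^{-1}(\xi,\xi)^2$.

By the Cauchy--Kovalevskaya theorem every non--degenerate three--jet extends to a solution. Hence the webs of Einstein--Weyl structures satisfy no equation of order less than four. The general analytic solution depends on four functions of two variables, in agreement with \cite{Cartan}.

\subsubsection*{Riemannian signature}
The arguments above apply without change to holomorphic structures, and this yields the other real form.

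\begin{col}
Let $M\subset\C^2$ be a real analytic hypersurface with complex defining equation $\bar z=w(x,\bar x,z)$, where $w(x,y,z)$ is a non--degenerate holomorphic solution of {\em(\ref{main})}. Then $B/A$ is real on $M$, and {\em(\ref{weyl})} induces an Einstein--Weyl structure on $M$, which is Riemannian if $B/A>0$ and Lorentzian if $B/A<0$. Every real analytic Riemannian Einstein--Weyl structure is locally of this form.
\end{col}
\begin{proof}
The complexification of $M$ is the graph of $w$, with the conjugation $(x,y,z,w)\mapsto(\bar y,\bar x,\bar w,\bar z)$. The conjugation permutes the four foliations. By the uniqueness in Theorem \ref{th3} it preserves the Weyl structure, which therefore restricts to $M$.

On a fibre of $F$ over $M$ the conjugation exchanges $a_1$ with $a_2$ and $a_3$ with $\infty$. In the parameter $\zeta=(\lambda-a_1)/(\lambda-a_2)$ it is $\zeta\mapsto\epsilon/\bar\zeta$, where $\epsilon=\zeta(a_3)=-B/A$ is real. The metric is definite iff this map has no fixed points, that is iff $\epsilon<0$.

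Conversely, complexify a Riemannian structure near a point $o$. Choose two distinct, non--conjugate points of $F_o$, and let $x,z$ be the corresponding functions $f_0$ from the proof of Lemma \ref{choice}. Let $y,w$ be their conjugates. The four points of $F_o$ are distinct because there are no real null covectors, and $(x,z)$ embeds $M$ in $\C^2$. Replacing $x$ by $f_s$, $s\in\C$, and $y$ by the conjugate of $f_s$ changes $b_1(o)$ by $-s$ and $b_2(o)$ by a multiple of $\bar s$. The three points $(a_i,b_i)$ cannot be collinear for all $s$, so the web can be made non--degenerate.
\end{proof}

\section{Hierarchies and $GL(2)$ structures}\label{sec3}
A $GL(2)$ structure on an $n$--manifold $M$ is a field of rational normal curves in $\mathbb{P}(T^*M)$. Locally it is given by $\theta(\lambda)=\theta_0+\lambda\theta_1+\dots+\lambda^{n-1}\theta_{n-1}$ for a coframe $\theta_i$, where $\lambda$ is defined up to M\"obius transformations depending on the point. The curves form an $\RP^1$ bundle $F\to M$.

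A \emph{twistorial structure} is a $GL(2)$ structure together with an integrable rank $n-1$ distribution $\DD$ on $F$ such that
\begin{itemize}
\item $\DD$ projects isomorphically onto the hyperplanes $\ker\theta(\lambda)$;
\item the lift to $\DD$ of any vector field $V(\lambda)\in\ker\theta(\lambda)$ which is linear in $\lambda$ has the form $V+m\p_\lambda$, with $m$ a polynomial in $\lambda$ of degree at most three.
\end{itemize}
The second condition does not depend on the choice of $\lambda$. In the holomorphic category it is automatic, because $m\p_\lambda$ is a section of $\OO(1)\otimes\OO(2)$. In particular, the Kodaira moduli space \cite{Kod} of rational curves with normal bundle $\OO(n-1)$ in any complex surface $Z$ is twistorial. Here $F$ is the incidence variety, and the leaves of $\DD$ are the fibres of $F\to Z$, see \cite{Hit,Br,K1}. Veronese webs are the case where $\DD$ has a first integral which is a projective parameter on every fibre. Unlike \cite{K1}, we do not ask for a connection which preserves the $GL(2)$ structure.

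A \emph{marking} consists of $n+1$ disjoint sections of $F$ tangent to $\DD$, together with first integrals $x^1,\dots,x^n,w$ of the foliations of $M$ which they define. Any $n$ points of a rational normal curve are linearly independent, so the $x^i$ are coordinates and $w_i\neq0$. Choose $\lambda$ so that the sections are $\lambda=a_i$ and $\lambda=\infty$. By Lagrange interpolation $\theta$ takes the form (\ref{theta}), with $i=1,\dots,n$. The functions $a_i$ are pairwise distinct, and are defined up to a common affine transformation with variable coefficients.

Define $E_i$, $c_{ij}$ and $X_i$ as before, where now $m_i$ is the polynomial of degree at most $n-1$ determined by (\ref{m}). Consider the Hirota hierarchy with variable coefficients,
\begin{equation}\label{H}
(a_i-a_j)w_kw_{ij}+(a_j-a_k)w_iw_{jk}+(a_k-a_i)w_jw_{ki}=0\qquad\mbox{for all distinct }i,j,k,
\end{equation}
and the conditions
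\begin{equation}\label{L}
\deg(m_i-m_j)\leq2\qquad\mbox{for all }i,j,
\end{equation}
which are of first order in the $a_i$. As before, (\ref{H}) is equivalent to (\ref{slopes}) for some functions $b_1,\dots,b_n$. For constant $a_i$ condition (\ref{L}) is trivial, and (\ref{H}) is the hierarchy of \cite{DK}, which describes Veronese webs \cite{K1}.

\begin{theo}\label{thn}
Let $n\geq4$. Marked twistorial structures correspond bijectively to the solutions of {\em(\ref{H})} and {\em(\ref{L})} with $w_i\neq0$ and distinct $a_i$, taken up to affine transformations of the $a_i$. If the points $(a_i,b_i)$ are not all collinear, then $w$ alone determines the structure. Near any point $o$, every twistorial structure has a marking for which the points $(a_i(o),b_i(o))$ form any prescribed configuration with distinct abscissae.
\end{theo}
\begin{proof}
The vector fields $V_{in}$, $i<n$, given by (\ref{V}) form a basis of the fields in $\ker\theta(\lambda)$ which are linear in $\lambda$. As in Section \ref{sec2}, a cubic lift $V_{ij}+m_{ij}\p_\lambda$ is tangent to the $n+1$ sections iff $\deg m_{ij}\leq2$ and $m_{ij}$ agrees with $m_i-m_j$ at $a_1,\dots,a_n$. So such lifts exist iff (\ref{L}) holds, and then $\DD$ is spanned by the fields $X_i-X_j$.

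Assume (\ref{L}) and fix three indices $i,j,k$. The quadratic polynomials $m_i-m_k$ and $m_j-m_k$ are determined by their values at $a_i,a_j,a_k$. Thus $X_i-X_k$ and $X_j-X_k$ form the Lax pair (\ref{lax}) in the variables $x^i,x^j,x^k$, with the other coordinates as parameters, and (\ref{comm}) applies. The form (\ref{theta}) takes the value $Q$ on the commutator, so integrability implies (\ref{H}).

Conversely, if (\ref{H}) holds, the commutator equals $K(\lambda-a_i)(\lambda-a_j)(\lambda-a_k)\p_\lambda$ modulo the two fields. These fields, and hence their commutator, are tangent to $\lambda=a_l$ for a fourth index $l$. Therefore $K=0$, and $\DD$ is integrable.

The slopes determine a non--collinear configuration up to translation and homothety. Indeed, fix two of the points. A point off the line through them is determined by its slopes to these two, and a point on the line is then determined by its slopes to one of them and to a point off the line. So $w$ determines the $a_i$ up to an affine transformation. The last statement follows from the proof of Lemma \ref{choice}, which does not use $n=3$.
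\end{proof}

The number $n+1$ is again minimal, as $n$ foliations in general position can be straightened.

\section{A second order system in dimensions five and higher}\label{sec4}
For linear $w$ the hierarchy (\ref{H}) imposes no condition on the $a_i$, so (\ref{L}) cannot be omitted in general. It turns out that for $n\geq5$ it can be omitted generically.

\begin{theo}\label{th5}
Let $n\geq5$ and let $(w,a_i)$ satisfy {\em(\ref{H})}. Then {\em(\ref{L})} holds at every point where
\begin{equation}\label{rank}
\mbox{the $n\times5$ matrix with rows }(1,\ a_i,\ a_i^2,\ b_i,\ a_ib_i)\mbox{ has rank five.}
\end{equation}
\end{theo}
Condition (\ref{rank}) says that the points $(a_i,b_i)$ do not lie on a conic through the point at infinity of the $b$--axis.

\begin{proof}
We first derive a compatibility condition for each quadruple of indices, and then show that these conditions together force (\ref{L}).

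\emph{Step 1.} For distinct $i,j,l$ we have
\[
E_lc_{ij}=T_{ijl}-c_{ij}(c_{il}+c_{jl}),\qquad T_{ijl}=\frac{w_{ijl}}{w_iw_jw_l}.
\]
Fix a set $I$ of four indices and let $\ell$ be the polynomial $1$ or $t$. Write $\ell_l=\ell(a_l)$, and let $\sum^*$ denote the sum over all orderings $(l,i,j,k)$ of $I$, weighted by their signs. By (\ref{H}) we have $\sum^*\ell_lE_l\big((a_i-a_j)c_{ij}\big)=0$. With (\ref{slopes}) this becomes
\[
2\sum\nolimits^*\ell_l(E_la_i)c_{ij}+\sum\nolimits^*\ell_l(a_i-a_j)T_{ijl}-2\sum\nolimits^*\ell_l(b_i-b_j)c_{il}=0 .
\]
The second sum vanishes, since $T$ is symmetric and the vectors $(1)$, $(a_i)$, $(\ell_i)$ are linearly dependent. In the third sum the terms with $b_i$ cancel under $j\leftrightarrow k$. What remains is a multiple of $\sum^*(\ell_l-\ell_i)c_{il}b_j$. This is zero for $\ell=1$, and for $\ell=t$ it equals $\sum^*(b_l-b_i)b_j=0$. Hence the first sum vanishes.

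Put $\sigma_i=\prod_{r\in I\setminus\{i\}}(a_i-a_r)^{-1}$, and let $\delta_l=\sum_{i\in I}\sigma_ib_i(a_i-a_l)$. This is the second divided difference of the $b_i$ at the three nodes other than $a_l$. We have
\[
c_{ij}-c_{ik}=(a_j-a_k)\delta_l,\qquad E_la_i=\sigma_im_l(a_i)(a_i-a_j)(a_i-a_k).
\]
The sign of $(l,i,j,k)$ times $(a_i-a_j)(a_i-a_k)(a_j-a_k)$ equals $\sigma_l$ times the Vandermonde product of $I$. So the vanishing of the first sum reads
\begin{equation}\label{quad}
\sum_{i,l\in I}\sigma_i\sigma_l\,m_l(a_i)\,\ell(a_l)\,\delta_l=0 .
\end{equation}

\emph{Step 2.} From now on we work at one point. Let $\tau_i=\prod_{r\neq i}(a_i-a_r)^{-1}$, where the product is over all indices. We shall use the following standard fact of interpolation.
\begin{itemize}
\item[$(*)$] The identity $\sum_i\tau_iy_iP(a_i)=0$ holds for all polynomials $P$ of degree at most $d$ iff the $y_i$ are the values at $a_i$ of a polynomial of degree at most $n-2-d$.
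\end{itemize}
Define linear functionals on polynomials $P(s)$ and $G(s,t)$ by
\[
\Lambda(P)=\sum_i\tau_ib_iP(a_i),\qquad\Phi(G)=\sum_{i,l}\tau_i\tau_l\,m_l(a_i)\,G(a_i,a_l).
\]
It is enough to show that $\Phi$ vanishes on polynomials of bidegree at most $(n-4,n-2)$. Indeed, by $(*)$ the sum $\sum_i\tau_iP(a_i)m_l(a_i)$ is then independent of $l$ whenever $\deg P\leq n-4$, and a second application of $(*)$ gives (\ref{L}).

For $R(s)=\prod_{r\notin I}(s-a_r)$ the number $\tau_iR(a_i)$ equals $\sigma_i$ if $i\in I$, and is zero otherwise. Thus (\ref{quad}) becomes
\begin{equation}\label{cubic}
\Phi\Big(R(s)R(t)\,\ell(t)\,\big(\Lambda(sR)-t\Lambda(R)\big)\Big)=0 .
\end{equation}
If $R=\prod_{r=1}^{n-4}(s-\nu_r)$, the left hand side has degree at most three in each $\nu_r$, and it vanishes when the $\nu_r$ are distinct nodes. Any $n-5$ nodes leave five further ones, so the variables $\nu_r$ can be made arbitrary one after another. By homogeneity and Zariski density, (\ref{cubic}) holds for every $R$ of degree at most $n-4$.

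\emph{Step 3.} Take $R=(s-\nu)S(s)$ with $\deg S\leq n-5$, and put $\Lambda_r=\Lambda(s^rS)$ for $r=0,1,2$. Then
\[
(t-\nu)\big(\Lambda(sR)-t\Lambda(R)\big)=
\det\begin{pmatrix}\Lambda_0&\Lambda_1&\Lambda_2\\1&\nu&\nu^2\\1&t&t^2\end{pmatrix}
=u(\nu)v(t)-v(\nu)u(t),
\]
where $u,v$ are quadratic polynomials whose coefficient vectors have the cross product $(\Lambda_0,\Lambda_1,\Lambda_2)$. Suppose that $\Lambda_0\Lambda_2\neq\Lambda_1^2$. Then $u$ and $v$ have no common root on the complex projective line, so $u,v,tu,tv$ form a basis of the cubic polynomials. By (\ref{cubic}), for all $\nu$,
\[
\Phi\Big(S(s)S(t)\,\ell(t)\,(s-\nu)\big(u(\nu)v(t)-v(\nu)u(t)\big)\Big)=0.
\]
Separate the coefficients of $u(\nu),v(\nu),\nu u(\nu),\nu v(\nu)$, and take $\ell=1$ and $\ell=t$. This gives
\begin{equation}\label{SS}
\Phi\big(S(s)S(t)\,G(s,t)\big)=0\qquad\mbox{for all $G$ of bidegree at most }(1,3).
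\end{equation}

There is an $S$ with $\Lambda_0\Lambda_2\neq\Lambda_1^2$. Otherwise the image of the linear map $S\mapsto(\Lambda_0,\Lambda_1,\Lambda_2)$ lies in a non--degenerate quadratic cone, and so in the line spanned by $(1,t_0,t_0^2)$ or by $(0,0,1)$. Put $e(s)=s-t_0$ or $e(s)=1$ respectively. Then $\Lambda(eS)=\Lambda(seS)=0$ for all $S$, so $\Lambda(eP)=0$ whenever $\deg P\leq n-4$. By $(*)$ the numbers $e(a_i)b_i$ are the values of a quadratic polynomial, which contradicts (\ref{rank}). By density, (\ref{SS}) therefore holds for all $S$.

The products $S(s)S(t)$ span the symmetric polynomials of bidegree at most $(n-5,n-5)$. Multiplying them by $1$, $s+t$ and $st$ we span the symmetric polynomials of bidegree at most $(n-4,n-4)$, and multiplying by $s-t$ we span the antisymmetric ones. A further multiplication by $1,t,t^2$ spans all polynomials of bidegree at most $(n-4,n-2)$. By (\ref{SS}) the functional $\Phi$ vanishes on them.
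\end{proof}

The coefficients can now be eliminated. Suppose that $c_{ij},c_{jk},c_{ki}$ are pairwise distinct for each triple of indices. For a solution of (\ref{H}) this means that no three of the points are collinear. Equation (\ref{H}) then reads
\[
\frac{a_j-a_i}{a_k-a_i}=\frac{c_{jk}-c_{ik}}{c_{jk}-c_{ij}} .
\]
Multiplying the relations for the pairs $(j,k)$, $(k,l)$, $(l,j)$ yields
\begin{equation}\label{des}
(c_{jk}-c_{ik})(c_{kl}-c_{il})(c_{lj}-c_{ij})=(c_{jk}-c_{ij})(c_{kl}-c_{ik})(c_{lj}-c_{il})
\end{equation}
for all distinct $i,j,k,l$. This is Desargues' involution theorem for the slopes of the six sides of a complete quadrangle. Conversely, if (\ref{des}) holds, then
\begin{equation}\label{ab}
a_1=b_1=0,\qquad a_2=1,\qquad a_j=\frac{c_{2j}-c_{12}}{c_{2j}-c_{1j}}\quad(j>2),\qquad b_j=c_{1j}a_j\quad(j>1)
\end{equation}
defines distinct $a_i$ for which (\ref{slopes}) holds. Call a solution of (\ref{des}), or a marking, \emph{generic} if the slopes in each triple are distinct and the points (\ref{ab}) satisfy (\ref{rank}). Theorems \ref{thn} and \ref{th5} give the following.

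\begin{col}\label{cor5}
For $n\geq5$, twistorial structures with a generic marking correspond bijectively to generic solutions $w$ of the second order system {\em(\ref{des})}, where $c_{ij}=w_{ij}/(w_iw_j)$. Every twistorial structure arises in this way near each of its points.
\end{col}

\subsubsection*{Dimension four}
The bound $n\geq5$ is sharp. Let $n=4$, and take a solution of (\ref{des}) with no three points collinear at $o$. Any five slopes determine the sixth, so the symbol of the single equation (\ref{des}) is $\sum_{i<j}g^{ij}\xi_i\xi_j$ with all $g^{ij}\neq0$, where $\xi_i=\xi(E_i)$. Hence there is a characteristic covector with $\xi_4=0$ and $\xi_1\xi_2\xi_3\neq0$. By the Cauchy--Kovalevskaya theorem there is a second solution whose three--jet at $o$ differs from that of the first by $\xi\otimes\xi\otimes\xi$. This changes $E_la_i$ by $\xi_l\dot a_i$, where $\dot a_i$ is the variation of (\ref{ab}) induced by $\dot c_{ij}=\xi_i\xi_j$.

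Condition (\ref{L}) says that $\sum_i\sigma_im_l(a_i)$ is independent of $l$. If both solutions satisfied it, then $\xi_l\sum_i\sigma_i(a_i-a_l)\dot a_i$ would be independent of $l$, and hence zero. By $(*)$ the $\dot a_i$ would be an affine function of the $a_i$. The variation of (\ref{H}) for the triple $(1,2,4)$ would then give $(a_1-a_2)\xi_1\xi_2=0$, which is false. So in dimension four (\ref{L}) does not follow from (\ref{H}), however general the configuration of points.

\subsubsection*{{\bf Example. Plane conics}}
A smooth conic $\Gamma\subset\CP^2$ has normal bundle $\OO(4)$, so the space of smooth conics carries a twistorial structure with $n=5$. This structure is not a Veronese web. Otherwise the differential of the first integral $\lambda$ would be a non--zero map from $T\CP^2|_\Gamma\cong\OO(3)\oplus\OO(3)$ to $\OO(2)$.

Let $\gamma_0,\dots,\gamma_5$ be arbitrary germs of curves which meet $\Gamma$ transversally at six distinct points. They define a marking, in which $w(x^1,\dots,x^5)$ is determined by the condition that the six points
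\[
\gamma_0(w),\ \gamma_1(x^1),\ \dots,\ \gamma_5(x^5)
\]
lie on a conic. By Theorem \ref{thn} this function satisfies (\ref{H}), and hence (\ref{des}), for every choice of the six curves. By the proof of Lemma \ref{choice} it is a generic solution when the curvatures of the $\gamma_i$ are chosen generically. In that case it does not solve the Hirota hierarchy with constant coefficients, and the conics are recovered from it by (\ref{ab}) and (\ref{theta}).

\end{document}
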